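# Heisenberg Scaling of the Atomic Quantum Fisher Information in the Jaynes-Cummings Dicke Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact large-$N$ quantum Fisher information (QFI) of the atoms in the Jaynes-Cummings Dicke (JC-Dicke) model during the first pulse emitted from the inverted state. Neither adiabatic elimination nor the frozen spin approximation is used. Above a critical coupling the QFI is of order $N^2$, although the field is traced out and the atoms are never spin squeezed. It comes from interference fringes in the Dicke-state populations. The limit of $F_Q/N^2$ vanishes at the critical coupling and is largest on resonance, where it exceeds $1/5$. On resonance we also include a cavity decay rate of order $1/N$ exactly, and show that a parity measurement attains Heisenberg scaling.

## I. Introduction

A phase measurement on $N$ uncorrelated atoms is limited by the bound $F_Q\le N$ on the QFI. Spin squeezing [1] is one way past this bound, and the ultimate limit is the Heisenberg value $N^2$ [2]. The QFI also certifies entanglement: $F_Q>kN$ requires entangled groups of more than $k$ atoms [3].

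The JC-Dicke model describes a two-component condensate in a cavity [4]. Bhattacherjee and Sharma [5] studied its squeezing and QFI by eliminating the field and freezing the spin. Their expressions for $F_Q/N$ do not grow with $N$, and they found the best values near the superradiant transition. Linearized theory gives power laws for squeezing near the Dicke transition [6]. In the Dicke ground state the atomic QFI exceeds $N$ near the transition and is degraded at stronger coupling by entanglement with the field [7].

Heisenberg scaling is known for nonlinear Hamiltonians of the atoms alone [2,8], and highly entangled states can be heralded by measuring the light [9]. Squeezing of a coherent spin state by resonant vacuum Rabi oscillations is studied in Ref. [10]. Markovian superradiance from the inverted state, by contrast, leaves the atoms separable [11].

Here we show that the JC-Dicke Hamiltonian itself gives the atoms a QFI of order $N^2$, with no control and no measurement of the field. The main results are the limit laws (17), (18) and (24), and the location of the optimum, Eqs. (20) and (21).

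The closest earlier work concerns the pulse emitted from the inverted state at zero collisional coupling [12–14]. The pulse shape and its instability threshold are known from there, and Keeling's WKB eigenfunctions [13] already contain an even-odd modulation. The description by a random delay is standard in superradiance [15], and the idea that two phase-space branches produce oscillating populations is due to Schleich and Wheeler [16]. To our knowledge, the resulting atomic QFI and its limit laws are new.

## II. Model

The Hamiltonian of Refs. [4,5] is

$$H=\omega_0a^\dagger a+\omega_aJ_z+\frac{\eta}{N}J_z^2+\frac{\chi}{\sqrt N}\,(aJ_++a^\dagger J_-),\tag{1}$$

where $J=N/2$, $\chi>0$, and the phase of the coupling has been absorbed into $a$. It conserves $a^\dagger a+J_z$. The reduced Hamiltonian used in Ref. [5] keeps only one field quadrature and loses this conservation law. Under Eq. (1), the state $|J,-J\rangle$ considered there is stationary in an empty cavity. We therefore start from the opposite product state, $|J,J\rangle\otimes|0\rangle$.

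The state is then $\sum_{n=0}^N\psi_n(t)\,|J,J-n\rangle\otimes|n\rangle$. Up to a constant, $H=H_d+K+K^\dagger$, where $(H_d\psi)_n=d_n\psi_n$, $(K\psi)_n=b_n\psi_{n+1}$, and

$$d_n=n(\Delta+\eta x),\qquad b_n=\chi(n+1)\sqrt{1-x},\qquad x=\frac nN,\qquad \Delta=\omega_0-\omega_a-\eta .\tag{2}$$

We call $\Delta=\eta=0$ *resonance*. Since $H$ is conserved and $\psi_n(0)=\delta_{n0}$,

$$\|H\psi(t)\|=\chi\quad\text{for all }t,\tag{3}$$

although the matrix elements of $H$ reach order $N$. This fact is used throughout. The parameters $\chi,\Delta,\eta$ are held fixed as $N\to\infty$. Cavity decay is added in Sec. III B 6.

## III. Spin Squeezing and Quantum Fisher Information

### A. Definitions

Tracing out the field leaves a mixture of Dicke states with weights $p_n=|\psi_n|^2$. This state is symmetric about $z$, so the squeezing parameter [1] is

$$\xi^2=\frac{4\langle J_x^2\rangle}{N}=1+\frac{2\langle n(N-n)\rangle}{N}\ge1 .\tag{4}$$

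There is no spin squeezing at any time.

For a mixed state, the QFI is no longer four times a variance. For rotations generated by $J_x$ it is $F_Q=2\sum_{m,n}\Phi(p_m,p_n)|\langle m|J_x|n\rangle|^2$ [17], where $\Phi(p,q)=(p-q)^2/(p+q)$ and $\Phi(0,0)=0$. Thus

$$F_Q=\sum_{n=0}^{N-1}(n+1)(N-n)\,\Phi(p_n,p_{n+1}),\qquad \beta^2=\frac{N}{F_Q},\tag{5}$$

where $\beta^2$ is the reciprocal QFI per particle of Ref. [5]. Every axis in the $xy$ plane gives the same value, and no other axis gives more.

We have $\Phi\le p+q$, and both partial derivatives of $\Phi$ are bounded by 3 in modulus. Hence $F_Q\le N+2N\langle n\rangle$. Also, $F_Q/N^2$ is Lipschitz continuous in $(p_n)$ in the $\ell^1$ norm, uniformly in $N$.

### B. Theoretical Results

#### 1. Equations of motion and critical coupling

Let $V=i[H,n]=i(K-K^\dagger)$ and

$$Q(x)=4\chi^2(1-x)-(\Delta+\eta x)^2 .$$

Using $[K,K^\dagger]=b_n^2-b_{n-1}^2=\chi^2[2n+1-(3n^2+n)/N]$, we obtain the exact relations

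$$i[H,V]=\frac N2\,(x^2Q)'+(\Delta+2\eta x)H-\frac{i\eta}{N}V+2\chi^2(1-x),\tag{6}$$

$$V^2=2(b_n^2+b_{n-1}^2)-(H-H_d)^2=n^2Q(x)+T_1H+T_2 .\tag{7}$$

Here $T_1=2H_d-H$, and $T_2$ is $[H,H_d]$ plus a diagonal matrix. Both are tridiagonal, with entries $O(n+1)$ in row $n$.

The corresponding classical motion is $\dot x^2=x^2Q(x)$. The inverted state is linearly unstable when $\chi>\chi_d=|\Delta|/2$. This dynamical critical coupling differs from that of the ground-state transition. Unless stated otherwise we assume $\chi>\chi_d$, and put $\mu=\sqrt{4\chi^2-\Delta^2}$.

The concave function $Q$ then has exactly one zero $x_*$ in $(0,1]$. The classical pulse, with $\tau$ equal to $\mu$ times the time measured from its peak, is

$$X(\tau)=\frac1{c_0+c_1\cosh\tau},\qquad c_0=\frac{2\chi^2+\Delta\eta}{\mu^2},\qquad c_1=\sqrt{c_0^2+\frac{\eta^2}{\mu^2}} .\tag{8}$$

It has $X(0)=x_*$. Its logarithmic velocity $u=\mu X'/X$ obeys $u^2=Q(X)$ and $\mu u'=XQ'(X)/2$. Each $x\in(0,x_*)$ is visited twice: outgoing at $-\tau(x)$ and returning at $\tau(x)>0$.

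We define a wave number $k(x)\in(0,\pi)$ by

$$2\chi\sqrt{1-x}\,\cos k=-(\Delta+\eta x),\qquad 2\chi\sqrt{1-x}\,\sin k=\sqrt{Q}.\tag{9}$$

Time is measured by the variable

$$\nu(t)=\frac{2\mu^2}{c_1\chi^2}\,Ne^{-\mu t}.\tag{10}$$

We consider any sequence $t_N$ with $\nu(t_N)\to\nu\in(0,\infty)$, so that $t_N=\mu^{-1}\ln N+O(1)$. The results involve the probability density $G_\nu(\tau)=\nu e^\tau\exp(-\nu e^\tau)$ through

$$S(\tau)=G_\nu(\tau)+G_\nu(-\tau),\qquad D(\tau)=2\sqrt{G_\nu(\tau)G_\nu(-\tau)}=2\nu e^{-\nu\cosh\tau}.$$

On resonance, $X=\operatorname{sech}^2(\tau/2)$, $k=\pi/2$ and $\nu(t)=16Ne^{-2\chi t}$.

#### 2. Distribution along the pulse

Let $U=n^{-1}V$ on the rows $n\ge1$. Its norm is bounded uniformly in $N$. Any $f\in C_c^\infty(\mathbb R)$ splits into even and odd parts as

$$f(\tau)=f_0(X(\tau))+f_1(X(\tau))\,u(\tau).$$

A smooth even function of $\tau$ is a smooth function of $\tau^2$ [18], so $f_0$ and $f_1$ are smooth up to $x_*$. If $x_*<1$, we continue them by their second-order Taylor polynomials at $x_*$. We will show that

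$$\langle f_0(x)+f_1(x)U\rangle_{t_N}\longrightarrow\int_{-\infty}^\infty f(\tau)G_\nu(\tau)\,d\tau .\tag{11}$$

*The region beyond $x_*$.* Let $\zeta(x)$ be a fixed smooth function supported in $x>x_*$. Since $[V,\zeta]=O(1)$ and $V=O(N)$, Eqs. (3) and (7) give

$$0\le N^{-2}\langle\zeta V^2\zeta\rangle=\langle\zeta^2x^2Q\rangle+O(1/N).$$

As $Q<0$ there, the probability of $x\ge x_*+\delta$ is $O(1/N)$ for each $\delta>0$, uniformly in time.

*Commutators.* Let $h(x)$ vanish for $x\le M/N$, where $M\ge 2$, and let $h$, $xh'$ and $x^2h''$ be bounded. Taylor expansion gives

$$i[H,h]=xh'U+O(1/M),\qquad i[H,h/n]=n^{-1}(xh'-h)U+T_3 .$$

Here $T_3$ is tridiagonal with entries $O(n^{-2})$, confined to the rows $n\ge M-1$. Write $hU=(h/n)V$ and use Eqs. (3), (6) and (7). In norm,

$$i[H,hU]\psi=\left(xQh'+\tfrac12xQ'h\right)\psi+O(1/M).$$

*Transport.* Let $f_0(x,t)$ and $f_1(x,t)$ be the parts of the translated function $f(\tau+\mu(t_N-t))$, and set $O_t=f_0+f_1U$ for $t\le t_N$. Since $X(\tau)\ge{\rm const}\cdot e^{-|\tau|}$, these functions vanish for $n\le M$ with $M\ge{\rm const}\cdot e^{\mu t}$. Their scaled derivatives are uniformly bounded, because $x\partial_x=(\mu/u)\partial_\tau$ away from the peak. Hence, for $t$ larger than a constant,

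$$\frac{d}{dt}\langle O_t\rangle_t=\left\langle\partial_tf_0+xQf_1'+\tfrac12xQ'f_1\right\rangle+\left\langle(\partial_tf_1+xf_0')U\right\rangle+O(e^{-\mu t}).\tag{12}$$

For $x\le x_*$, both functions in the brackets vanish. Indeed, they are the even and odd components of $(\partial_t+\mu\partial_\tau)f(\tau+\mu(t_N-t))=0$. For $x>x_*$ they are $O(x-x_*)$, and are nonzero only during a bounded time interval. By the estimate on the region beyond $x_*$, their integrated contribution tends to zero. For fixed large $T$ we thus have

$$\langle O_{t_N}\rangle_{t_N}=\langle O_T\rangle_T+O(e^{-\mu T})+o(1).\tag{13}$$

*Early times.* For $N=\infty$ we have $d_n=\Delta n$ and $b_n=\chi(n+1)$. Substitution shows that the solution is $\psi^\infty_n=\psi^\infty_0z^n$, where $i\dot z=\chi+\Delta z+\chi z^2$, that is,

$$z(t)=\frac{-2i\chi\sinh(\mu t/2)}{\mu\cosh(\mu t/2)+i\Delta\sinh(\mu t/2)} .$$

The finite-$N$ matrix elements differ from these by $O((n+1)^2/N)$. Duhamel's formula therefore gives $\psi(T)\to\psi^\infty(T)$ in norm.

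At fixed $n$, the outgoing branch has $\tau=\ln(c_1n/2N)+o(1)$ and $u\to\mu$. So, as $N\to\infty$,

$$O_T\to f\!\left(\ln\frac{n}{\nu\bar n}\right)\frac{1+U/\mu}{2},\qquad \bar n=\frac{\chi^2}{\mu^2}e^{\mu T}.$$

Now let $T\to\infty$. The distribution $|\psi_n^\infty|^2$ is geometric with mean $(2\chi/\mu)^2\sinh^2(\mu T/2)$, so $n/\bar n$ converges in law to a unit exponential variable $W$. Moreover $z\to e^{-ik(0)}$, so on the support of $O_T$,

$$(U\psi^\infty)_n=i\chi\left[(1+1/n)z-z^{-1}\right]\psi_n^\infty=(\mu+o(1))\,\psi_n^\infty .$$

The variable $\ln(W/\nu)$ has density $G_\nu$. Together with Eq. (13), this proves Eq. (11).

Since $G_\nu$ has unit mass, the probability outside $[\delta,x_*-\delta]$ tends to zero when $N\to\infty$ and then $\delta\to0$.

#### 3. Interference fringes

Equation (11) gives only coarse-grained information, whereas Eq. (5) compares neighbouring populations. Equation (3) supplies the missing fine structure.

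Fix a compact interval inside $(0,x_*)$ and write $k_n=k(n/N)$. Define $A_n$ and $B_n$ by

$$\sqrt N\psi_n=A_n+B_n,\qquad \sqrt N\psi_{n+1}=A_ne^{-ik_n}+B_ne^{ik_n}.$$

With $r=H\psi$, row $n+1$ of this vector equation reads

$$\psi_{n+2}=2\cos k_n\,\psi_{n+1}-\psi_n+O\!\left(\frac{|\psi_n|+|\psi_{n+1}|+|r_{n+1}|}{N}\right).$$

It follows that $A_{n+1}=e^{-ik_n}A_n+O(\epsilon_n)$ and $B_{n+1}=e^{ik_n}B_n+O(\epsilon_n)$, where

$$\epsilon_n=N^{-1/2}(|\psi_n|+|\psi_{n+1}|+|r_{n+1}|).$$

By Eq. (3) and the Cauchy-Schwarz inequality, the sum of $\epsilon_n$ over $m$ consecutive sites is $O(\sqrt{m/N})$.

Choose phases with $\varphi_{n+1}-\varphi_n=k_n$. Then $e^{i\varphi_n}A_n$ and $e^{-i\varphi_n}B_n$ are uniformly Hölder continuous in $x$. Their mean squares are bounded, so they are uniformly bounded. By the Arzelà-Ascoli theorem, every subsequence has a further subsequence along which

$$\sqrt N\psi_n=A(x)e^{-i\varphi_n}+B(x)e^{i\varphi_n}+o(1),\tag{14}$$

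uniformly on compact subsets of $(0,x_*)$, with $A$ and $B$ continuous. Using Eq. (9), we also get

$$\sqrt N(U\psi)_n=\sqrt Q\,\left(Ae^{-i\varphi_n}-Be^{i\varphi_n}\right)+o(1).$$

For continuous $h$ compactly supported in $(0,x_*)$ and an integer $j$, summation by parts shows that

$$\frac1N\sum_nh(n/N)\,e^{2ij\varphi_n}\to0\quad\text{if }e^{2ijk(x)}\ne1\text{ except at isolated points}.\tag{15}$$

This always applies to $j=\pm1$, so the cross terms drop out of $\langle h\rangle$ and $\langle hU\rangle$. Comparing with Eq. (11) for $f=h(X)$ and $f=h(X)u$, we find

$$|A(x)|^2=|\tau'(x)|\,G_\nu(-\tau(x)),\qquad |B(x)|^2=|\tau'(x)|\,G_\nu(\tau(x)).\tag{16}$$

An early pulse that is returning and a late pulse that is still outgoing have the same photon number. The field therefore carries no record of which one occurred, and the two interfere in $p_n$.

#### 4. Quantum Fisher information

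By $\Phi\le p+q$ and the last remark of Sec. III B 2, sites outside compact subsets of $(0,x_*)$ make no contribution to the limit of $F_Q/N^2$.

*Off resonance.* Put $\varphi=2\varphi_n+k+\arg(\bar AB)$. Equations (14) and (16) give

$$Np_n=|\tau'|\,[S+D\cos(\varphi-k)]+o(1),\qquad Np_{n+1}=|\tau'|\,[S+D\cos(\varphi+k)]+o(1).$$

Hence

$$N\Phi(p_n,p_{n+1})=|\tau'|\,\frac{2D^2\sin^2k\,\sin^2\varphi}{S+D\cos k\cos\varphi}+o(1).$$

Unless $\Delta=\eta=0$, the function $k$ is analytic and nonconstant. Equation (15) then holds for all $j\ne0$, so $\varphi$ is equidistributed. For $|c|<S$, the average of $\sin^2\varphi/(S+c\cos\varphi)$ is $1/(S+\sqrt{S^2-c^2})$. Equation (5) now yields

$$\boxed{\;\frac{F_Q(t_N)}{N^2}\to\mathcal F_{\rm off}(\nu)=\int_0^\infty X(1-X)\,\frac{2D^2\sin^2k}{S+\sqrt{S^2-D^2\cos^2k}}\;d\tau\;}\tag{17}$$

with $k=k(X(\tau))$.

*On resonance.* Take $\varphi_n=n\pi/2$. The numbers $i^n\psi_n$ obey a real differential equation with real initial data, so $A$ and $B$ are real. They are continuous and never vanish, so each has a fixed sign. Thus $Np_n=|\tau'|[S\pm(-1)^nD]+o(1)$, and

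$$\boxed{\;\frac{F_Q(t_N)}{N^2}\to\mathcal F_{\rm res}(\nu)=\int_0^\infty X(1-X)\,\frac{2D^2}{S}\;d\tau,\qquad X=\operatorname{sech}^2\frac\tau2 .\;}\tag{18}$$

Neither limit depends on the subsequence, so both hold for the full sequence. Both are strictly positive, so $\beta^2$ is of order $1/N$ for every $\chi>\chi_d$. The fringe term $D$ is essential: without it, both limits would vanish.

Equation (18) is twice the limit of Eq. (17) as $\Delta,\eta\to0$. The reason is that exact resonance locks the fringe maxima to lattice sites.

#### 5. Dependence on the atom-photon coupling

*Below the critical coupling.* Let $\chi<\chi_d$. Choose $\epsilon,\delta>0$ such that $|\Delta+\eta x|\ge2\chi+\delta$ on $[0,2\epsilon]$. On this range, $q_n=n|\psi_n|$ satisfies

$$(2\chi+\delta)q_n\le|r_n|+\chi(q_{n+1}+q_{n-1})+\chi|\psi_{n-1}| .$$

Multiply by a smooth cutoff $\zeta(x)$ that equals 1 on $[0,\epsilon]$ and 0 beyond $2\epsilon$, and take norms. Since $\|q\|\le N$, this gives $\delta\|\zeta q\|\le2\chi+O(\|q\|/N)=O(1)$.

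So $\sum_{n\le\epsilon N}n^2p_n=O(1)$ at all times. A smooth step located in $[\epsilon/2,3\epsilon/4]$ therefore has an expectation that changes at a rate $O(N^{-2})$. It follows that $\langle n\rangle=O(1+t/N)$, and

$$F_Q(t)=O(N+t)\qquad(\chi<\chi_d).\tag{19}$$

Thus there is no Heisenberg scaling for $t\ll N^2$.

*Above the critical coupling, off resonance.* Since $D\le S$, the square root in Eq. (17) is at least $S\sin k$. The fraction there is therefore at most $D\sin k$. Using $\mu|X'|=2\chi X\sqrt{1-X}\sin k$, we obtain

$$\mathcal F_{\rm off}\le\frac{\mu}{2\chi}\int_0^{x_*}\sqrt{1-x}\;D\,dx .$$

As $D\le2/e$, this is at most $2\mu/(3e\chi)$, which vanishes as $\chi\downarrow\chi_d>0$.

For a uniform bound, note that $|dx|=c_1x^2\,d(\cosh\tau)$ and $\int_1^\infty D^2\,d(\cosh\tau)=2\nu e^{-2\nu}\le1/e$. The Cauchy-Schwarz inequality gives

$$\mathcal F_{\rm off}^2\le\frac{\mu^2c_1}{4\chi^2e}\int_0^{x_*}x^2(1-x)\,dx=\frac{\mu^2c_1x_*}{4\chi^2}\,\frac{x_*^2(4-3x_*)}{12e}.$$

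Now $c_1x_*=1-c_0x_*$ and $|\Delta+\eta x_*|=2\chi\sqrt{1-x_*}\le\chi(2-x_*)$. With $|\Delta|<2\chi$, these give

$$\mu^2c_1x_*=4\chi^2-2\chi^2x_*-\Delta(\Delta+\eta x_*)\le4\chi^2(2-x_*).$$

On $[0,1]$, the polynomial $x^2(2-x)(4-3x)$ is largest at $x=(15-\sqrt{33})/12$, where it is below $1.24$. Hence, for every off-resonant choice of parameters and every $\nu$,

$$\mathcal F_{\rm off}(\nu)\le\min\left\{0.195,\ \frac{2\mu}{3e\chi}\right\}.\tag{20}$$

*On resonance.* Take $\nu=1/2$, and put $y=e^\tau$ and $v=(y-1)/(y+1)$. Equation (18) becomes

$$\mathcal F_{\rm res}(1/2)=\frac83\int_{y=1}^{\infty}\frac{d(v^3)}{R(y)},\qquad R(y)=\frac{e^{y/2}}y+y\,e^{1/(2y)} .$$

The function $R$ is convex and increasing for $y\ge1$. The weight $d(v^3)/dy=6(y-1)^2/(y+1)^4$ decreases for $y\ge3$.

By Jensen's inequality, the interval $[j,j+1]$ contributes at least the increment of $v^3$ divided by the weighted mean of $R$. This mean is at most $R(j+1)$. For $j\ge3$ it is at most the unweighted mean, and hence at most $[R(j)+R(j+1)]/2$. Rounded upward, the values of $R$ are:

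| $y$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| $R$ | 3.93 | 5.04 | 6.38 | 7.97 | 9.87 | 12.25 | 15.35 | 19.52 | 25.36 | 33.76 |

The ten contributions from $j=1,\dots,10$ sum to more than $0.0753$, so $\mathcal F_{\rm res}(1/2)>1/5$. Therefore, for all sufficiently large $N$,

$$\boxed{\;F_Q>\frac{N^2}{5},\qquad \beta^2<\frac5N\qquad\text{at }\ \Delta=\eta=0,\quad t=\frac{\ln(32N)}{2\chi}.\;}\tag{21}$$

By Ref. [3], the entanglement depth then exceeds $N/5$. Equations (20) and (21) show that resonance is strictly better than every other fixed choice of parameters during the first pulse.

#### 6. Cavity decay

We stay on resonance and add photon loss:

$$\dot\rho=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),\qquad \kappa=\gamma\chi/N,$$

with $\gamma$ fixed. After $\ell$ photons have been lost, the basis is $|J,J-n\rangle\otimes|n-\ell\rangle$. The Hamiltonian $H^{(\ell)}$ then has elements $b_n\sqrt{1-\ell/(n+1)}$, and we extend it by zero to $n<\ell$. The atomic state remains a mixture of Dicke states, so Eq. (5) still applies.

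*Limiting evolution between jumps.* For $g\in L^2(\mathbb R)$ and $\sigma=\pm1$, define

$$(\mathcal Eg)_n=(-i)^n\sqrt N\int_{n/N}^{(n+1)/N}|\tau'|^{1/2}\left[g(-\tau(x))+\sigma(-1)^ng(\tau(x))\right]dx$$

for $n<N$, and $(\mathcal Eg)_N=0$. Then $\|\mathcal E\|\le\sqrt2$. For continuous $h$ on $[0,1]$ we have $h(x)\mathcal Eg-\mathcal E[h(X)g]\to0$.

Equations (14) and (16) say that the lossless state is $\pm\mathcal E\sqrt{G_{\nu(t)}}+o(1)$ in norm, for some $\sigma$. Since $t_N$ was arbitrary, this holds uniformly for $\nu(t)$ in compact sets. The four sign choices give vectors that stay a finite distance apart, while $\|\dot\psi\|=\chi$. So the signs cannot switch within such a time window, and we fix them along a subsequence.

We claim that for every $g$, $\ell$ and $s$,

$$e^{-iH^{(\ell)}s}\,\mathcal Eg-\mathcal E[g(\cdot-2\chi s)]\to0 .\tag{22}$$

For $g=\sqrt{G_\nu}$ and $\ell=0$, this is the statement just made.

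For $\ell>0$, take a smooth cutoff $\zeta=\zeta_1(x/\epsilon)$ that rises from 0 to 1 on $[\epsilon,2\epsilon]$. The lossless state satisfies

$$(i\partial_t-H^{(\ell)})\,\zeta\psi=-[H,\zeta]\psi-(H^{(\ell)}-H)\,\zeta\psi .$$

The first term is bounded by an $\epsilon$-independent constant times the norm of $\psi$ on $x\le3\epsilon$. That norm is small for small $\epsilon$. At fixed $\epsilon$ the second term is $O(1/N)$, because $H^{(\ell)}-H=-(\ell/2n)H+O(1/N)$ on the relevant rows and $\|H\zeta\psi\|=O(1)$. Duhamel's formula, with $N\to\infty$ and then $\epsilon\to0$, gives Eq. (22) for $g=\sqrt{G_\nu}$.

These functions span a dense subspace of $L^2(\mathbb R)$, by uniqueness of the Laplace transform in the variable $e^\tau$. This proves Eq. (22) for all $g$.

*Early losses.* For the lossless state,

$$\frac d{dt}\langle(n+1)^2\rangle\le4\chi\sum_n(n+1)(n+2)|\psi_n\psi_{n+1}|\le4\chi\langle(n+1)^2\rangle .$$

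Hence $\|n\psi\|\le e^{2\chi t}$. The dissipator applied to this state has trace norm at most $4\kappa\|n\psi\|$. Ignoring loss before the time $t_N-T$ therefore changes $\rho$ by $O(\gamma e^{-2\chi T})$ in trace norm.

*Sum over jumps.* During the remaining time $T$, expand in the number of jumps, and expand the damping between jumps in a Dyson series. The jump rate is at most $2\gamma\chi$, so both series converge uniformly in $N$. We may therefore apply Eq. (22) term by term.

A history with jumps at times $s_1,\dots,s_\ell$ before $t_N$ gives the unnormalized vector $\pm\mathcal Eg+o(1)$, where

$$g(\tau)=\sqrt{G_\nu(\tau)}\;e^{-\frac12\int_0^T\Lambda(\tau,s)ds}\prod_{j=1}^\ell\sqrt{\Lambda(\tau,s_j)},\qquad \Lambda(\tau,s)=2\gamma\chi\,X(\tau-2\chi s).$$

Summing $g(\tau)g(\tilde\tau)$ over all histories gives

$$\sqrt{G_\nu(\tau)G_\nu(\tilde\tau)}\,\exp\left[-\frac12\int_0^T\left(\sqrt{\Lambda(\tau,s)}-\sqrt{\Lambda(\tilde\tau,s)}\right)^2ds\right].$$

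For $\tilde\tau=\tau$ the exponent vanishes, so $S$ is unchanged. For $\tilde\tau=-\tau$ we let $T\to\infty$ and use

$$\int_0^\infty\left(\operatorname{sech}\frac{s-\tau}2-\operatorname{sech}\frac{s+\tau}2\right)^2ds=4\left(1-\frac\tau{\sinh\tau}\right).$$

Up to an error that vanishes in $\ell^1$, the populations are

$$p_n=\int_{n/N}^{(n+1)/N}|\tau'|\,\left[S+\sigma(-1)^nD_\gamma\right]dx,\qquad D_\gamma=D\,e^{-2\gamma(1-\tau/\sinh\tau)} .\tag{23}$$

The $\ell^1$ continuity of $F_Q/N^2$ then gives

$$\boxed{\;\frac{F_Q(t_N)}{N^2}\to\int_0^\infty X(1-X)\,\frac{2D^2}{S}\,e^{-4\gamma(1-\tau/\sinh\tau)}\,d\tau .\;}\tag{24}$$

Heisenberg scaling thus survives for every finite $\gamma$, because all jump histories produce fringes of the same sign. For large $\gamma$, Laplace's method at $\tau=0$ shows that the limit behaves as

$$\frac{\sqrt\pi}4\,\nu e^{-\nu}\left(\frac3{2\gamma}\right)^{3/2}.$$

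The decay is algebraic, although a complete pulse loses $4\gamma$ photons on average.

#### 7. Readout

On resonance, rotate the atoms about $x$ by an angle $\theta=w/N$ and measure the parity $\Pi=(-1)^{J-J_z}$, as in Ref. [19]. Since $\Pi$ anticommutes with $J_x$,

$$\langle\Pi\rangle_\theta=\sum_n(-1)^np_n\,\langle n|e^{-2iwJ_x/N}|n\rangle .$$

The operator $2J_x/N$ has norm 1. In the Dicke state $n$, its odd moments vanish and its moment of order $2j$ is $\binom{2j}{j}[x(1-x)]^j+o(1)$, uniformly in $n$. The matrix element therefore tends to the Bessel function $\mathsf J_0(2w\sqrt{x(1-x)})$, and so does its derivative in $w$ to the derivative of that function. With Eq. (23),

$$\sigma\langle\Pi\rangle_\theta\to P(w)=\int_0^\infty D_\gamma\;\mathsf J_0\!\left(2w\sqrt{X(1-X)}\right)d\tau .$$

Without loss, $P(0)=2\nu K_0(\nu)$, where $K_0$ is the modified Bessel function. This is about $0.92$ at $\nu=1/2$.

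Since $2\sqrt{X(1-X)}\le1$ and $\mathsf J_1>0$ on $(0,3.8)$, we have $P'(w)<0$ for $0<w<3.8$. At any such working point, error propagation gives

$$N^2(\Delta\theta)^2\to\frac{1-P(w)^2}{P'(w)^2}<\infty .$$

A single atomic observable thus attains $\Delta\theta\propto1/N$.

## IV. Conclusions

The JC-Dicke model, started from inverted atoms and an empty cavity, gives the atoms a QFI of order $N^2$ after a time of order $\ln N$. The reciprocal QFI per particle falls as $1/N$, in place of the $N$-independent values of the frozen spin treatment [5]. Squeezing plays no part in this, since $\xi^2\ge1$ throughout. The limiting QFI vanishes at the dynamical critical coupling and is largest on resonance, where it exceeds $N^2/5$.

These statements are large-$N$ limits, and the optimum is established for fixed parameters during the first pulse. They concern a good cavity with $\kappa=O(\chi/N)$, which is a demanding condition and is opposite to the bad-cavity regime of Ref. [5]. Cavity decay was treated on resonance only, and single-atom decoherence was not included.
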